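\documentclass[10pt]{amsart}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}{Remark}[section]

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\def\bfu{{\bf{u}}}
\def\bfx{{\bf{x}}}
\def\bfc{{\bf{c}}}
\def\R{\mathbb{R}}
\def\tO{\widetilde{O}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dv{\operatorname{div}}

\begin{document}
\title[Dissipation at an isolated singularity]
{Anomalous dissipation at an isolated singularity of a 3D inviscid flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is shown that a spatially isolated singularity of a finite-energy solution
to the unforced 3D Euler equations can dissipate energy. Given any bounded
function of time, we construct a weak solution on $\R^3$ that is classical away
from a single moving point and loses kinetic energy at that point at exactly the
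given rate. The energy cascades into the point through all small spheres around
it. No convex integration is involved: the flow consists of infinitely many
thin coaxial vortex rings that pass energy from one to the next.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how small the singular set of an ideal incompressible flow can
be if the flow is to lose energy. The motion is governed by the 3D Euler
equations with no external force,
\begin{equation}\label{euler}
 \bfu_t+\dv(\bfu\otimes\bfu)+\nabla p=0,\qquad \dv\bfu=0,
\end{equation}
and the loss of energy seen by a test function $\phi$ is
\[
 D[\phi]=\iint\frac12|\bfu|^2\partial_t\phi
 +\Bigl(\frac12|\bfu|^2+p\Bigr)\bfu\cdot\nabla\phi\;d\bfx\,dt .
\]
This is the \emph{anomalous dissipation} of Duchon and Robert \cite{DR00}. It
vanishes if the solution is classical on the support of $\phi$.

\medskip

Onsager \cite{On49} predicted that a sufficiently rough inviscid flow can
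dissipate energy through a cascade to infinitely small scales, and located the
threshold at one third of a derivative. Conservation above the threshold was
proved in \cite{E94,CET94,CCFS08}. Below it, the convex integration method of
De Lellis and Sz\'ekelyhidi \cite{DLS09} led to Isett's theorem \cite{I18}, to
solutions with decreasing energy \cite{BDSV19}, and to solutions with $D\ge0$
\cite{GKN23}. That method adds oscillations on all scales throughout a region,
and it does not give flows that are classical outside a small set.

\medskip

The opposite extreme is a \emph{spatially isolated singularity}, that is, a
solution which at each time is classical except at one point $\bfc(t)$.
Dascaliuc and Gruji\'c \cite[Section 4]{DG12} showed that positive anomalous
dissipation at such a point triggers an energy cascade around it. Whether a
point can dissipate at all was left open, and later evidence was negative.
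The Onsager critical space for a point singularity is $L^3_tL^{9/2}_\bfx$
\cite{Sh09}. Shvydkoy \cite{Sh18} proved that the stationary homogeneous
solutions with the critical scaling carry no energy flux, and suggested that
the Euler equations may not support dissipation this concentrated. Further
restrictions on the sets that can carry dissipation are given in
\cite{DDI23,DIN24}.

\medskip

The examples known to us that avoid convex integration change the problem. They
use an external force \cite{BD23,CP26}, point vortices, whose kinetic energy is
infinite \cite{GP20}, or a cavity with a free boundary that collapses onto a
circle \cite{LY26}. Infinite hierarchies of vortices have recently been used for
the unforced planar equations, in order to prove non-uniqueness
\cite{Co26,HQSZ26}.

\medskip

We show that an isolated singularity in three dimensions can dissipate energy,
and that it can do so at any prescribed bounded rate.

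\begin{thm}\label{main}
Let $T>0$ and $\varepsilon\in L^\infty(0,T)$. There are an exponent $q>2$, a
Lipschitz curve $\bfc:[0,T]\to\R^3$ and a weak solution
\[
 \bfu\in C([0,T];L^2\cap L^q(\R^3)),\qquad p\in C([0,T];L^{q/2}(\R^3))
\]
of \eqref{euler} with the following properties.
\begin{itemize}
\item[(i)] The solution is classical on $\{\bfx\ne\bfc(t)\}$. On this set
$\bfu$, $\bfu_t$, $p$ and all their spatial derivatives are continuous.
\item[(ii)] For every $t\in[0,T]$,
\[
 \frac12\int|\bfu(\bfx,t)|^2\,d\bfx=\frac12\int|\bfu(\bfx,0)|^2\,d\bfx
 -\int_0^t\varepsilon(t')\,dt'.
\]
\item[(iii)] If $\phi\in\mathcal D(\R^3\times(0,T))$ and $\nabla\phi$ vanishes
near the curve, then
\[
 D[\phi]=\int_0^T\varepsilon(t)\,\phi(\bfc(t),t)\,dt .
\]
\end{itemize}
The flow is axisymmetric without swirl. Its vorticity is compactly supported
and bounded in $L^s(\R^3)$ for some $s>1$.
\end{thm}

For $\varepsilon\equiv1$ the point is a steady sink of energy. The accompanying
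cascade is described in Theorem \ref{cascade}: the time-averaged flux through
the shell of radius $R$ around $\bfc(t)$ tends to the mean of $\varepsilon$ as
$R\to0$.

\begin{obs}
\emph{The exponent $q$ is close to $2$, and we do not obtain $\bfu\in L^3$.
This is why (iii) is stated for test functions that are locally constant in
space at the singularity, like the cut-offs centered at the singular point in
\cite[Section 4]{DG12}. We do not know whether there is an example in $L^3$.
The initial velocity depends on $\varepsilon$ and is already singular at
$\bfc(0)$. No claim is made about vanishing viscosity limits.}
\end{obs}

The vorticity is a union of thin coaxial rings, grouped in pairs of two kinds.
A \emph{rotor} is a pair whose cross-sections revolve around a nearly fixed
point of the meridian plane. A \emph{courier} is a pair with opposite
circulations, which travels. The rotors are lined up along a radius and
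accumulate on the axis, and one courier bounces between each two consecutive
rotors. At a bounce the courier and the rotor exchange an amount of energy that
depends on the phase of the rotor. Each courier bounces three times as often as
the preceding one. Hence a fixed flux can be carried by components with
summable energies.

\medskip

The motion is extremely unstable, and the proof uses this. If a courier is aimed
at the edge of an allowed range, it misses the next rotor on a definite side.
If the inner part of the chain holds too much or too little energy, the next
bounce is out of phase in a definite direction. A topological argument then
selects initial positions for which every bounce succeeds.

\medskip

Several ideas come from elsewhere. A light body shuttling between binaries
drives Xia's non-collision singularity in celestial mechanics \cite{X92}.
Designing a fluid as a machine that moves energy to small scales was proposed by
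Tao \cite{T16}. The selection of the data is a variant of Wa\.zewski's principle
and of the method of covering relations \cite{ZG04}.

\medskip

Section 2 shows that thin rings stay thin. Section 3 describes the chain and a
single bounce. Section 4 constructs finite chains driven at the inner end, and
Section 5 passes to the limit, in which the driving force disappears.

\section{Thin vortex rings; localization and energy}

All flows below are axisymmetric without swirl. We write $x=z+ir$, $r>0$, for a
point of the meridian half-plane, $u=u^z+iu^r$ for the velocity, and
$2\pi\rho\,{\bf e}_\theta$ for the vorticity. A dot denotes the Euclidean
product in $\mathbb C=\R^2$. With planar differential operators, \eqref{euler}
becomes
\begin{equation}\label{axi}
 \rho_t+\dv(\rho u)=0,\qquad u=-\frac ir\nabla\psi,\qquad
 \psi(x)=\int G(x,x')\rho(x')\,dx',
\end{equation}
where
\[
 G(x,x')=\int_0^\pi\frac{rr'\cos\alpha\;d\alpha}
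 {\sqrt{r^2+r'^2-2rr'\cos\alpha+(z-z')^2}} .
\]
The kinetic energy equals $4\pi^2H[\rho]$, with
$H[\rho]=\frac12\iint G\rho\rho$.

\medskip

We recall the classical properties of $G$, for $r,r'\le1$. By the Biot--Savart
law, the velocity $U(x,x')=-\frac ir\nabla_xG(x,x')$ of a circular filament
satisfies
\begin{equation}\label{BS}
 |\nabla_x^kU(x,x')|\le C_k|x-x'|^{-1-k},
\end{equation}
and each derivative in $x'$ costs a factor $C/\min(r',|x-x'|)$. For
$|x-x'|\le r/2$,
\begin{equation}\label{Gexp}
 G=-G_1\log|x-x'|+G_2,\qquad G_1(x,x)=r,\quad G_2(x,x)=r(\log8r-2),
\end{equation}
where $G_1,G_2$ are smooth and their derivatives are bounded by powers of $1/r$.
In the same range,
\begin{equation}\label{planar}
 U(x,x')=\frac{i}{\bar x-\bar x'}+O\bigl(r^{-1}\bigl|\log|x-x'|\bigr|\bigr).
\end{equation}
Finally, $|(\nabla_x+\nabla_{x'})G|\le C(1+|\log|x-x'||)$. Symmetrizing in
$x,x'$, we get for every vector field $b$
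\begin{equation}\label{sym}
 \Bigl|\iint b(x)\cdot\nabla_xG\,\rho\rho\Bigr|\le C\|b\|_{\rm Lip}
 \iint\bigl(1+\bigl|\log|x-x'|\bigr|\bigr)|\rho||\rho| .
\end{equation}
Here $\|b\|_{\rm Lip}$ is the sum of the supremum and the Lipschitz constant of
$b$ on the support of $\rho$.

\medskip

In the coordinates $(z,y)$, $y=r^2/2$, the flow is Hamiltonian, with
$z'=\psi_y$ and $y'=-\psi_z$, and it transports $\rho/r$. A \emph{ring} is a
smooth, compactly supported piece of $\rho$ of one sign. Its \emph{strength} is
$\Gamma=\int\rho$. Its \emph{center} $X=z_X+ir_X$ is the point for which
$(z_X,y_X)$ is the center of mass in the coordinates $(z,y)$. We use the
area-preserving variable
\[
 \zeta=r_X^{1/2}(z-z_X)+i\,r_X^{-1/2}(y-y_X)
\]
and write $\rho/r=\Gamma f(\zeta)$. Then $f\ge0$, $\int f=1$ and
$\int\zeta f=0$. Fix a smooth, radial, non-increasing $f_*\ge0$ of unit mass,
supported in the unit disc. The ring is \emph{standard of thickness $a$} if
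$f=a^{-2}f_*(\zeta/a)$.

\medskip

We need a ring to stay thin in a strain of size $\Lambda$ when $a$ is only
polynomially small in $\Lambda$. For planar flows such a result is due to Meyer
\cite{Me25}. We adapt to rings his use of the Riesz inequality and of a stream
function as a modified radius. The iteration on the tails goes back to
\cite{MP93,ISG99}.

\begin{lem}\label{ring}
There is an absolute constant $M$ such that the following holds for all large
$\Lambda$. Let a ring of strength $\Gamma$, $\Lambda^{-1}\le|\Gamma|\le1$, be
standard of thickness $a=\Lambda^{-M}$ at $t=0$. Let it be transported on
$[0,t_*]\subset[0,1]$ by its own velocity plus $u_e=-\frac ir\nabla\psi_e$.
Assume that $\Lambda^{-1}\le r_X\le1/2$ and that
\[
 |\nabla^k\psi_e|+|\partial_t\nabla^k\psi_e|\le\Lambda
 \qquad\mbox{for}\ 1\le k\le3,\quad|x-X(t)|\le\Lambda^{-2}.
\]
Then the ring stays within distance $\Lambda^{-10}$ of its center, and
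\begin{align}
 H[\rho]&=\tfrac12\Gamma^2r_X\bigl(\log(r_X^{3/2}/a)+C_*\bigr)
 +O(\Lambda^{-10}),\label{self}\\
 X'&=u_e(X)+O\bigl(|\Gamma|r_X^{-2}\log(1/a)+\Lambda^{-5}\bigr),\label{center}
\end{align}
where $C_*$ depends only on $f_*$.
\end{lem}

\begin{proof}
In this proof $\lesssim$ allows a factor $\Lambda^C$ with $C$ independent of
$M$. In particular, $\log(1/a)\lesssim1$. Put $R=a^{1/4}$. By continuity, we may
assume that $f$ is supported in $|\zeta|\le R$ and prove that it is supported in
$|\zeta|\le R/2$.

\medskip

Averaging the velocity over the ring and using \eqref{sym} gives
\eqref{center}. The self-induced velocity does not change $y_X$, so
$y_X'=-\int\partial_z\psi_e\,f$. By \eqref{sym} again, $|r_X''|\lesssim1$.

Let $\vartheta=\arg(\zeta-\zeta')$. Since
\[
 |x-x'|^2=\frac{|\zeta-\zeta'|^2}{r_X}
 \Bigl(\cos^2\vartheta+\frac{4r_X^2}{(r+r')^2}\sin^2\vartheta\Bigr),
\]
\eqref{Gexp} gives $G/r_X=\log(8r_X^{3/2})-2+g$, where
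\[
 g=-\log|\zeta-\zeta'|+g_1\log|\zeta-\zeta'|+g_2 .
\]
The functions $g_1(\zeta,\zeta',r_X)$ and $g_2(\zeta,\zeta',\vartheta,r_X)$ are
smooth, have derivatives $\lesssim1$, and vanish at $\zeta=\zeta'=0$. In the
variable $\zeta$, the density $f$ is transported by $-i\Gamma r_X\nabla\Phi$,
where
\[
 \Phi=\int g(\zeta,\zeta')f(\zeta')\,d\zeta'+\Psi(\zeta,t)+\alpha(t)\cdot\zeta .
\]
Here $\Gamma r_X\Psi$ is $\psi_e$ minus its first-order Taylor polynomial in
$\zeta$, plus the term $\zeta_1\zeta_2r_X'/(2r_X)$ produced by the change of
variables. Thus
\[
 |\Psi|+|\partial_t\Psi|\lesssim|\zeta|^2,\qquad|\nabla\Psi|\lesssim|\zeta|,
 \qquad|\nabla^2\Psi|\lesssim1 .
\]
The condition $\int\zeta f=0$ determines
$\alpha=-\iint\nabla_\zeta g\,ff-\int\nabla\Psi\,f$.

\medskip

\noindent\emph{Step 1: the energy deficit.} Let
\[
 \mathcal W(f)=-\frac12\iint\log|\zeta-\zeta'|\,ff,\qquad
 \mathcal D=\mathcal W(f(0))-\mathcal W(f(t)),\qquad
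 \mu=\sup_t\int|\zeta|f .
\]
By the Riesz inequality \cite[Theorem 3.7]{LL01}, the radial non-increasing
rearrangement $f^*$ maximizes $\mathcal W$ among the compactly supported
rearrangements of $f$. Hence $\mathcal D\ge0$. Since $\int\Phi f_t=0$ and
$\int\zeta f_t=0$, the quantity $\frac12\iint gff+\int\Psi f$ changes only
through the explicit dependence of $g$ and $\Psi$ on time. Both its derivative
and its difference from $\mathcal W(f)$ are $\lesssim\mu$. Therefore
$\mathcal D\lesssim\mu$, and in particular $\mathcal D\le1$.

\medskip

\noindent\emph{Step 2: concentration.} From $\mathcal D\le1$ and
$f\le Ca^{-2}$ we get $\iint\log_+(|\zeta-\zeta'|/a)ff\le C$. So half of the
mass lies within $K_0a$ of some point $\zeta_0$ of the support, with $K_0$
absolute. Split $f=f_1+f_2$, where $f_1$ is the restriction to
$|\zeta-\zeta_0|\le Ka$.

Placing $f_1^*$ and $f_2^*$ in two tangent discs of radius $a$ gives a
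rearrangement of $f$. Apply the Riesz inequality to it, to $f_1$ and to $f_2$.
For a large absolute $K$, this yields
\[
 \mathcal D\ge\iint\log\frac{|\zeta-\zeta'|}{4a}\,f_1(\zeta)f_2(\zeta')
 \ge\Bigl(\frac12\log\frac{K-K_0}4-C\Bigr)\int f_2\ge\int f_2 .
\]
Hence $\int|\zeta|f\le2\int|\zeta-\zeta_0|f\le2Ka+4R\mathcal D$. If $M$ is
large, Step 1 now gives
\[
 \mu\lesssim a,\qquad\mathcal D\lesssim a ,
\]
and \eqref{self} follows.

\medskip

\noindent\emph{Step 3: the self-induced speed.} Compose $f$ with the linear map
${\rm diag}(e^{-\beta},e^{\beta})$. The resulting value of $\mathcal W$ is at
most $\mathcal W(f)+\mathcal D$. Its second derivative in $\beta$ is bounded by
$1$, and its first derivative at $\beta=0$ is $-\frac12\iint\cos2\vartheta\,ff$.
It follows that $|\iint\cos2\vartheta\,ff|\le C\mathcal D^{1/2}$.

Now $(\nabla_\zeta+\nabla_{\zeta'})g$ is a combination of $1$, $\cos2\vartheta$
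and $\log|\zeta-\zeta'|$ with coefficients depending smoothly on $r_X$, up to an
error $\lesssim(|\zeta|+|\zeta'|)\,|\log|\zeta-\zeta'||$. Consequently,
$|\alpha-\alpha_0|\lesssim a^{1/2}$, where $\alpha_0$ depends on time only
through $r_X$ and $|\alpha_0|+|\alpha_0'|\lesssim1$.

\medskip

\noindent\emph{Step 4: the support.} Let
$\Phi_0=-g(\zeta,0)-\Psi-\alpha_0\cdot\zeta$. Where $|\zeta|$ is comparable to
$R$,
\[
 \bigl|\Phi_0-\log|\zeta|\bigr|+|\partial_t\Phi_0|\lesssim R,\qquad
 |\nabla^k\Phi_0|\lesssim R^{-k}\quad(k=1,2).
\]
Along a particle path,
\begin{equation}\label{path}
 \frac{d\Phi_0}{dt}=\partial_t\Phi_0-\Gamma r_X\nabla\Phi_0\cdot i
 \Bigl(\alpha-\alpha_0+\int\bigl(\nabla_\zeta g(\zeta,\zeta')
 -\nabla_\zeta g(\zeta,0)\bigr)f(\zeta')\,d\zeta'\Bigr).
\end{equation}
For $0\le k\le9$ put $R_k=8^{k-10}R$ and $m_k=\sup_t\int_{|\zeta|>R_k}f$. Then
$m_k\lesssim a/R=R^3$. If $|\zeta|\ge2R_k$, the right side of \eqref{path} is
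\[
 \lesssim R+a^{1/2}R^{-1}+aR^{-3}+m_kR^{-2}\lesssim R,
\]
except for the term containing
$\int_{|\zeta'|>R_k}\nabla_\zeta g(\zeta,\zeta')f(\zeta')\,d\zeta'$.

Let $\chi$ be a smooth function of $\Phi_0$ that vanishes for $|\zeta|\le2R_k$
and equals $1$ for $|\zeta|\ge8R_k$. In $\frac d{dt}\int\chi f$, symmetrize the
exceptional term over $|\zeta|,|\zeta'|>R_k$. Its kernel is then
$\lesssim R^{-2}+R^{-1}|\log|\zeta-\zeta'||$, so it contributes
$\lesssim m_k(m_k+a)R^{-2}$. Thus $m_{k+1}\lesssim Rm_k$, and
$m_9\lesssim R^{12}$.

For $k=9$ the exceptional term is therefore pointwise
$\lesssim R^{-1}m_9^{1/2}a^{-1}\lesssim R$. So $|d\Phi_0/dt|\lesssim R$ for
$|\zeta|\ge R/4$. If $M$ is large, no particle can get from $|\zeta|=R/4$ to
$|\zeta|=R/2$ in unit time.
\end{proof}

\section{Rotors and couriers; flights and encounters}

For $n\ge n_0$ set
\[
\begin{gathered}
 \Gamma_n=(9/10)^n,\qquad T_n=3^{-n},\qquad b_n=2^{-n},\qquad
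 \delta_n=(3/5)^n,\qquad\Lambda_n=e^{10n},\\
 r_n=1/\log n,\qquad h_n=r_n-r_{n+1},\qquad v_n=h_n/T_n,\qquad
 a_n=\Lambda_n^{-M}.
\end{gathered}
\]
Let $\theta=10^{-3}$. The remaining constants are chosen in the following order:
$R_0$ large; $\ell_*$ large and $\gamma$ small; $\eta$ small compared with
$\gamma^2/\ell_*$; and $n_0$ large.

We write $o(1)$ for quantities that tend to zero as $n_0\to\infty$, uniformly
in $n\ge n_0$ and in all the variables introduced below. At level $n$,
$\tO(Q)$ denotes a quantity bounded by $Cn^CQ$, with $C$ independent of $n_0$
and of the length of the chain. Note that $h_{n+1}/h_n=1+o(1)$ and
\begin{equation}\label{scales}
 \frac{nh_n}{r_n}=o(1),\qquad
 \frac{b_n}{h_n}+\frac{b_n}{\Gamma_n}+\frac{\Gamma_n}{v_nb_n}
 +\frac{T_n}{\Gamma_n^2}=\tO(\delta_n).
\end{equation}

\medskip

Fix $N>n_0$. The chain consists of rotors of levels $n_0,\dots,N$ and couriers
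of levels $n_0,\dots,N-1$. All rings of level $n$ are initially standard of
thickness $a_n$.

\medskip

\emph{Rotor $n$} has a ring of strength $\Gamma_n$, called its \emph{head}, and
a ring of strength $-2\Gamma_n$. We write their centers as $Z_n+2A_n$ and
$Z_n+A_n$, and call $Z_n$ the \emph{pivot} and $A_n$ the \emph{arm}. For an
isolated pair of planar point vortices, $Z_n$ is at rest and $A_n$ turns with
angular velocity $-\Gamma_n/|A_n|^2$. Choose the nominal length $\ell_n$ of the
arm so that
\[
 \ell_n=(1+o(1))\frac{\ell_*\Gamma_n}{v_n},\qquad
 k_n:=\frac{\Gamma_nT_n}{\pi\ell_n^2}\quad\mbox{is an odd integer}.
\]
This is possible because $k_n$ grows exponentially. The \emph{clock} $\tau(t)$
of the rotor is a continuous function such that
\[
 \arg A_n=-\frac\pi2-\frac{\pi k_n\tau}{T_n}\pmod{2\pi}.
\]
The head points toward the axis when $\tau/T_n$ is even, and away from it when
$\tau/T_n$ is odd.

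\medskip

\emph{Courier $n$} has rings of strengths $\pm\kappa_n$,
$\kappa_n=\gamma\Gamma_n$, with centers $X_n\pm S_n/2$. Its planar
self-propulsion velocity is $V_n=-i\kappa_n/\bar S_n$, and the nominal value of
$|S_n|$ is $d_n=\kappa_n/v_n$. It will travel between rotors $n$ and $n+1$.

By \emph{radial distance} we mean the difference of the $r$-coordinates. An
\emph{encounter} begins when the radial distance from $X_n$ to the pivot it is
approaching drops to $b_n$, and ends when that distance is $b_n$ again. The
intervals between encounters are \emph{flights}.

The \emph{clock} of the courier reads $lT_n$ during an encounter. The integer
$l$ increases by one at each encounter; it is even at rotor $n$ and odd at
rotor $n+1$. In the following flight the clock reads $(l+l')T_n$, where
$l'\in(0,1)$ is the fraction of the radial distance between the pivots that lies
behind the courier. If the clocks of a courier and a rotor agree at their
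encounter, then the head faces the courier.

\medskip

We number the components inward: $c=2n$ is rotor $n$ and $c=2n+1$ is courier
$n$, so that $c_0:=2n_0\le c\le2N$. Their clocks are denoted by $\tau_c$.

\medskip

The initial data depend on parameters $\xi_c\in[-1,1]$, $c_0<c\le2N$, and
$\xi'_n\in[-1,1]$, $n_0\le n<N$, collected in a vector $\xi$. At $t=0$ we take
\[
 Z_n=ir_n,\qquad|A_n|=\ell_n,\qquad\re X_n=0,\qquad|S_n|=d_n,
\]
and
\[
 \tau_{2N}=\frac12,\qquad\tau_c-\tau_{c-1}=\frac{\xi_cT_n}{100},
\]
where $n$ is the level of the courier in the pair $(c-1,c)$. The clocks
determine the directions of the arms, and the positions and destinations of the
couriers. Since $3^n/2$ is a half-integer, each courier starts near the middle
of a flight. The vector $V_n$ makes the angle $\theta\xi_n'$ with the radial
direction toward the destination.

\medskip

A finite chain conserves energy unless it is driven. Let $e$ be a smooth
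function on $[0,1]$ with
\begin{equation}\label{profile}
 e(0)=0,\qquad|e'|\le\Gamma_{n_0}^3,\qquad|e''|\le N .
\end{equation}
To the velocity transporting the head of rotor $N$, and only to that one, we add
\begin{equation}\label{drive}
 w=\re w_0+i\,\frac{r_X}r\im w_0,\qquad
 w_0=\frac{e'(t)A_N}{2\Gamma_N^2r_X},
\end{equation}
where $X$ is the center of that head. The stream function of $w$ is linear in
$(z,y)$.

We obtain finitely many transport equations, coupled through the Biot--Savart
law and through smooth functions of the centers. Away from the axis the kernel
has the planar singularity, so the classical planar theory applies
\cite[Chapters 3 and 4]{MB02}. As long as the supports stay in a compact subset
of $\{r>0\}$, there is a unique smooth solution, and it depends continuously on
$\xi$.

\medskip

We call the chain \emph{orderly} on a time interval starting at $0$ if the
following hold there.
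\begin{itemize}
\item[(O1)] Centers of rings of levels $n\le n'$ are at least $4^{-n}$ apart.
Each ring of level $n$ lies within $\Lambda_n^{-5}$ of its center.
\item[(O2)] $|Z_n-Z_{n+1}-ih_n|\le\theta h_n$ and
$|\im Z_n-r_n|\le\theta r_n$.
\item[(O3)] $\im(X_{n-1}-X_n)\ge h_n/5$.
\item[(O4)] $|A_n|/\ell_n$ and $|S_n|/d_n$ lie in $[1/C_0,C_0]$. In flight,
$V_n$ is within the angle $3\theta$ of the radial direction toward the
destination. After the first instant of an encounter, and until its end, $X_n$
is within $2b_n$ of the pivot.
\end{itemize}
The absolute constant $C_0$ is fixed in Lemma \ref{enc}. By (O3), a rotor is
never in two encounters at once. For the rest of this section the chain is
assumed to be orderly.

\medskip

Lemma \ref{ring} then applies to each ring of level $n$, with
$\Lambda=\Lambda_n$. Indeed, the spatial derivatives of $\psi_e$ are bounded by
\eqref{BS} and (O1). For the time derivatives we differentiate
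$\int\nabla_x^kG(x,x')\rho(x')\,dx'$, taken over all the other rings, and apply
\eqref{sym} to the interactions among those rings. The result is
$\tO(4^{5n})$, and the contributions of $w$ are smaller.

By \eqref{center} and \eqref{planar}, the center $P$ of a ring of level $n$
satisfies
\begin{equation}\label{ode}
 P'=\sum_j\frac{i\,\Gamma^{(j)}}{\bar P-\bar P_j}+u_n^{\rm out}(P)
 +\tO(\Gamma_n).
\end{equation}
The sum runs over the other rings of levels $n-1,n,n+1$, with strengths
$\Gamma^{(j)}$ and centers $P_j$. The field $u_n^{\rm out}$ is the velocity of
the levels $\le n-2$. By \eqref{BS},
\begin{equation}\label{out}
 |u_n^{\rm out}|+|\nabla u_n^{\rm out}|\le C\sum_{k\ge n_0}\Gamma_kh_k^{-2}
 \le Cn_0^C\Gamma_{n_0}\qquad\mbox{for}\ r\le\im Z_n+h_n/2 .
\end{equation}

\medskip

Let $H_c$ be the value of $H$ on the two rings of component $c$. By
\eqref{Gexp} and \eqref{self}, up to errors $\tO(\delta_n\Gamma_n^2)$,
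\begin{equation}\label{pair}
\begin{aligned}
 H_{2n}&=\Gamma_n^2\bigl(2r\log|A_n|+F_n(r)\bigr),&r&=\im Z_n,\\
 H_{2n+1}&=\kappa_n^2\,r\bigl(\log(|S_n|r^{1/2}/a_n)+C_1\bigr),&r&=\im X_n .
\end{aligned}
\end{equation}
Here $C_1$ is a constant, and $F_n$ is a fixed smooth function with
$F_n'=\tO(1)$. By \eqref{ode}, the clock of rotor $n$ satisfies, outside its
encounters,
\begin{equation}\label{rate}
 \tau_{2n}'=\frac{\ell_n^2}{|A_n|^2}+\tO(\delta_n).
\end{equation}
Thus \emph{both kinds of component run more slowly when they hold more energy}.
This is why the rings of a rotor have opposite signs.

\medskip

We need the corresponding relation for couriers with exponential accuracy. For
an energy $E$, put
\[
 d(r)=a_nr^{-1/2}\exp\Bigl(\frac E{\kappa_n^2r}-C_1\Bigr),\qquad
 \sin\vartheta(r)=\frac{I}{r\,d(r)},\qquad\im Z_{n+1}\le r\le\im Z_n .
\]
We consider only those $E$ for which $d$ is comparable to $d_n$. Choose the
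constant $I$ so that $\int\tan\vartheta\,dr=\re(Z_n-Z_{n+1})$, and define
\[
 \mathcal T_n(E,Z_n,Z_{n+1})=\int\frac{d(r)\,dr}{\kappa_n\cos\vartheta(r)} .
\]
Since $E/(\kappa_n^2r)=O(n)$, the first relation in \eqref{scales} shows that
$r\,d(r)$ is constant on this interval up to a factor $1+o(1)$. So $I$ is
uniquely determined, and
\begin{equation}\label{time}
 \mathcal T_n=(1+o(1))\frac{|Z_n-Z_{n+1}|\,d}{\kappa_n},\qquad
 \partial_E\log\mathcal T_n=\frac{1+o(1)}{\kappa_n^2r},\qquad
 \nabla_Z\log\mathcal T_n=\tO(1).
\end{equation}

\begin{lem}\label{flight}
During a flight of courier $n$, its energy changes by
$\tO(\delta_n\Gamma_n^2)$, and the direction of $V_n$ changes by $o(1)$. If the
flight starts and ends within $2b_n$ of the respective pivots, its duration is
\[
 \mathcal T_n(H_{2n+1},Z_n,Z_{n+1})\bigl(1+\tO(\delta_n)\bigr),
\]
provided the pivots move by $\tO(\delta_n)$ in the meantime.
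\end{lem}

\begin{proof}
Let $\Delta\ge b_n$ be the distance to the nearer pivot. On the courier, the
velocity of all the other components has Lipschitz norm at most
$\tO(1)+C\Gamma_n\Delta^{-2}$. By (O4) and \eqref{scales}, the integral of this
over the flight is $\tO(\delta_n)$. The statement on the energy follows from
\eqref{sym}.

The two rings by themselves conserve the difference of the $y$-coordinates of
their centers, which is $\im X_n\im S_n$. By the same bound, this quantity
changes by $\tO(\delta_nd_n)$. Hence, up to errors $\tO(\delta_n)$, the ratio
$|S_n|/d(r)$ equals $1$ and the angle of $V_n$ with the radial direction equals
$\vartheta(r)$, for some constant $I$. Moreover,
$X_n'=V_n(1+\tO(\delta_n))$ by \eqref{ode}. Integrating $dz/dr$ shows that $I$
satisfies its defining equation up to an error $\tO(\delta_n)$. Integrating
$dt/dr$ then gives the duration.
\end{proof}

\begin{obs}
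\emph{Vortex stretching changes the width of a courier by a bounded factor over
the distance $r_n/\log(1/a_n)$. The flights have to be shorter than this, and
still the rotors have to reach the axis. The slow decay $r_n=1/\log n$
reconciles the two requirements.}
\end{obs}

We turn to an encounter. Close to the head, the courier will behave like an
infinitesimal dipole in the field of a unit point vortex. Its position $x$ and
its inverse velocity $W=1/\bar V$ then obey
\begin{equation}\label{model}
 x'=\frac1{\bar W}+\frac i{\bar x},\qquad W'=\frac{i\bar W}{\bar x^2}.
\end{equation}
Direct differentiation shows that $j=\im(\bar xW)$ and $\log|W|+j/|x|^2$ are
conserved.

\begin{lem}\label{scat}
The orbits of \eqref{model} with $j>0$ and $|W|=e^{-j/|x|^2}$ come from infinity
and return to infinity. The total increase $\Theta(j)$ of $\arg x$ is continuous
in $j$. There are $0<j_-<j_+$ such that $\Theta(j_\pm)=2\pi\mp\theta$ and
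$|\Theta-2\pi|\le\theta$ on $[j_-,j_+]$.
\end{lem}

\begin{proof}
Put $\varrho=|x|$ and $m=\varrho e^{-j/\varrho^2}$. As a function of $\varrho$,
$m$ increases from $0$ to $\infty$. We have
\[
 \varrho\varrho'=\pm\frac{\sqrt{m^2-j^2}}{|W|^2},\qquad
 (\arg x)'=\frac{|W|^2+j}{\varrho^2|W|^2}.
\]
So there is exactly one turning point $\varrho_0$, it is simple, and
\[
 \Theta(j)=2\int_{\varrho_0}^\infty
 \frac{(|W|^2+j)\,d\varrho}{\varrho\sqrt{m^2-j^2}}
 =2\int_j^\infty\frac{|W|^2+j}{1+2j/\varrho^2}\,\frac{dm}{m\sqrt{m^2-j^2}} .
\]
The second formula shows that $\Theta$ is continuous and tends to $\pi$ as
$j\to\infty$. For small $j$ we have $\varrho_0\le\sqrt j$, and the first formula
gives
$\Theta\ge2\int_{\sqrt j}^\infty|W|\varrho^{-2}d\varrho\to\infty$ as $j\to0$.
The intermediate value theorem provides $j_\pm$.
\end{proof}

When $\Theta=2\pi$, the dipole goes back the way it came.

\medskip

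Consider an encounter of courier $n$ with a rotor whose head has strength
$\Gamma\in\{\Gamma_n,\Gamma_{n+1}\}$. In the next lemma we drop the level
indices and take $v_n$ and $\Gamma/v_n$ as the units of velocity and length.
The strengths become $1$, $-2$ and $\pm\kappa$, with $\kappa$ equal to $\gamma$
or $10\gamma/9$. The nominal arm length becomes $\ell\in[\ell_*/4,2\ell_*]$, and
$b_n$ becomes a number $b$ that tends to infinity with $n$. Let
$W=1/\bar V=-iS/\kappa$, and let $\nu=\pm i$ be the radial direction from the
pivot to the arriving courier.

\begin{lem}\label{enc}
Suppose that, at the beginning of the encounter,
\begin{equation}\label{entry}
 |\re(X-Z)|\le b,\qquad|W+\nu|\le1/R_0,\qquad
 \bigl||A|-\ell\bigr|\le\ell/100 .
\end{equation}
\begin{itemize}
\item[(a)] The courier reaches the radial distance $3\ell$ from the pivot. Let
$\varphi\in(-\pi,\pi]$ be the angle from $\nu$ to $A$ at that moment.
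\item[(b)] If $|\varphi|\le1/2$, the courier then reaches the radial distance
$R_0$ from the head. At that moment let $j=\im(\bar xW)$, where $x=X-Z-2A$. If
initially $\re(X-Z)=\pm b$, then $|j|>j_+$, and the sign of $j$ is that of
$\mp\im\nu$.
\item[(c)] If in addition $j\in[j_-,j_+]$, then the encounter ends with
\[
 |\re(X-Z)|\le b,\qquad|W-\nu e^{i\Theta(j)}|\le\theta/4 .
\]
The total change of $|A|$ differs from $-2\kappa^2\sin\varphi$ by at most
$\kappa^2/10$.
\end{itemize}
All these crossings are transversal. Up to the last of them that is asserted to
occur, the elapsed time is $O(b)$, the pivot moves by $O(1)$, the four centers
stay at least $\kappa/C$ apart, and {\rm(O4)} holds with room to spare.
\end{lem}

\begin{proof}
By \eqref{ode} and (O3), the four centers obey the planar four-vortex equations
up to errors that are $\tO(1)$ in the original units. By \eqref{scales}, the
integral of these errors over a time $O(b)$ is $\tO(\delta_n)$ in the present
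units. They are absorbed in all the estimates below.

Let $\Delta$ be the distance from $X$ to the nearer ring of the rotor. As long
as $\Delta\ge R_0/2$ and $1/2\le|W|\le2$,
\begin{equation}\label{far}
 X'=1/\bar W+O(\Delta^{-1}),\qquad W'=O(\Delta^{-2}).
\end{equation}
The courier induces velocities $O(\kappa^2\Delta^{-2})$ on the rings of the
rotor, whose own speeds are $O(1/\ell)$.

\medskip

\noindent\emph{Approach.} While $|W+\nu|\le1/10$, the radial distances from $X$
to both rings decrease at a rate at least $1/2$. Until the moment in (a), they
exceed $\ell/2$. If $|\varphi|\le1/2$, the head is from then on radially ahead
of the other ring by more than $\ell/2$, because $A$ turns by $O(1/\ell)$ in a
time $O(\ell)$. So $\int\Delta^{-2}dt\le C/R_0$ up to the moment in (b), and
\eqref{far} gives $|W+\nu|\le C/R_0$ throughout.

The $z$-coordinate of $X$ changes by at most $Cb/R_0+C\log b$. If initially
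$\re(X-Z)=\pm b$, then at the moment in (b) we have $\pm\re x\ge b/2$ and
$|\im x|=R_0$. This proves (a) and (b).

\medskip

\noindent\emph{Scattering.} If $j\in[j_-,j_+]$, then $x=R_0\nu+O(1)$ and
$\log|W|+j/|x|^2=O(1/R_0)$. System \eqref{model} is invariant under
$(x,W,t)\mapsto(kx,kW,k^2t)$. We may therefore apply Lemma \ref{scat} after a
scaling with $k=1+O(1/R_0)$. For large $R_0$, the orbit of \eqref{model} with
these data returns transversally to its initial value of $|x|$. At that time
both $x/|x|$ and $W$ are within $\theta/10$ of $\nu e^{i\Theta(j)}$.

On this piece of orbit $|x|^{-1}$, $|W|$ and $|W|^{-1}$ are bounded by absolute
constants, which determine $C_0$. Its duration is bounded in terms of $R_0$. The
true equations differ from \eqref{model} there by $O(\kappa^2+1/\ell)$. For
small $\gamma$ and large $\ell_*$, the true solution has the same properties,
with $\theta/8$ in place of $\theta/10$.

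\medskip

\noindent\emph{Departure.} The radial distances to both rings now increase at a
rate at least $1/2$. By \eqref{far}, $W$ changes by $O(1/R_0)$ until the
encounter ends. This gives the first part of (c).

\medskip

\noindent\emph{Change of the arm.} The mutual interaction of the rings of the
rotor preserves $|A|$. The velocity that the courier induces at the head is
exactly $-\kappa$ times the contribution of the head to $S'=i\kappa W'$. The
interaction of the courier with the other ring changes $W$ by $O(1/\ell)$ and
displaces that ring by $O(\kappa^2/\ell)$. While the courier is within $10\ell$
of the pivot, $A/|A|=\nu e^{i\varphi}+O(1/\ell)$. The remaining times contribute
$O(\kappa^2/\ell)$. Hence $|A|$ changes by
\[
 \kappa^2\,(\nu e^{i\varphi})\cdot\bigl(-i(W_{\rm out}-W_{\rm in})\bigr)
 +O(\kappa^2/\ell).
\]
Since $|W_{\rm out}-W_{\rm in}-2\nu|\le3\theta$, this completes the proof.
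\end{proof}

\section{Energy transfer along the chain}

Throughout this section $n$ denotes the level of the component $c$ under
discussion. Let $K_c$ be the value of $H$ on all the components $c'\ge c$
together, and put $K_{2N+1}=0$. We shall keep each $K_c$ between two barriers.

\medskip

For small $\lambda$, let $E_c(\lambda,t)$ be the energy at which component $c$
is slower than nominal by the factor $e^\lambda$. Precisely,
\[
\begin{gathered}
 E_{2n}(\lambda,t)=\Gamma_n^2\bigl(2r\log\ell_n+r\lambda+F_n(r)\bigr),
 \qquad r=\im Z_n(t),\\
 \mathcal T_n\bigl(E_{2n+1}(\lambda,t),Z_n(t),Z_{n+1}(t)\bigr)=e^\lambda T_n .
\end{gathered}
\]
The interaction of a component with those further in is approximated by
\[
 J_{2n}(t)=\sum_{k=n+1}^N\Gamma_n\Gamma_kG(Z_n,Z_k),\qquad J_{2n+1}=0 .
\]
Put $\lambda_c=\eta(2-1/c)$. This sequence is bounded and increasing, and its
increments are much larger than any error $\tO(\delta_n)$. The barriers are
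\[
 B_c^\pm(t)=\sum_{c'=c}^{2N}\bigl(E_{c'}(\pm\lambda_{c'},t)+J_{c'}(t)\bigr),
 \qquad B^\pm_{2N+1}=0 .
\]
By \eqref{time}, $B_c^+-B_c^-$ is comparable to $\eta\Gamma_n^2r_n$, with
absolute constants. Define
\[
 Y_c=\frac{2K_c-B_c^+-B_c^-}{B_c^+-B_c^-},
\]
so that $Y_c=\pm1$ means $K_c=B_c^\pm$.

\medskip

At each encounter between components $c-1$ and $c$ we perform four \emph{tests},
in the following order. A test produces a number. It is \emph{passed} if that
number lies in $[-1,1]$.
\begin{itemize}
\item[(T1)] On entry: $\re(X-Z)/b$, in the notation of Lemma \ref{enc}.
\item[(T2)] At the moment in Lemma \ref{enc}(a):
$2\pi k_m(\tau_c-\tau_{c-1})/T_m$, where $m$ is the level of the rotor.
\item[(T3)] At the moment in Lemma \ref{enc}(b):
$(2j-j_+-j_-)/(j_+-j_-)$.
\item[(T4)] On exit: $Y_c$.
\end{itemize}
If (T2) is passed, its value is $-2\varphi$ when the rotor is $c$, and
$2\varphi$ when the rotor is $c-1$. Let $\sigma=\sigma(\xi)$ be the first time
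at which a test fails anywhere in the chain, or $1$ if none fails in $[0,1]$.

\begin{lem}\label{apriori}
On $[0,\sigma]$ the solution exists and the chain is orderly. Every encounter
that passes {\rm(T1)} satisfies \eqref{entry}. Moreover, the following hold.
\begin{itemize}
\item[(i)] $Z_n-Z_{n+1}=(1+o(1))ih_n$, $\im Z_n=(1+o(1))r_n$, and
\[
 |Z_n(t)-Z_n(t')|\le|t-t'|+T_n .
\]
\item[(ii)] Outside the encounters of $c$ with $c+1$,
\[
 K_c-K_{c+1}=H_c+J_c+\tO(\delta_n\Gamma_n^2).
\]
\item[(iii)] On an interval of length at most $10T_n$, the functions $E_c$,
$J_c$ and $B_c^\pm$ vary by $\tO(\delta_n\Gamma_n^2)$. So does $K_c$, if the
interval is free of encounters of $c-1$ with $c$.
\item[(iv)] Outside the encounters of $c-1$ with $c$, we have
$|Y_c|\le1+\tO(\delta_n)$.
\item[(v)] The total energy satisfies
$K_{c_0}(t)=K_{c_0}(0)+e(t)+\tO(\delta_N)$.
\end{itemize}
\end{lem}

\begin{proof}
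We argue by continuity. Suppose that the chain is orderly up to a time
$t_*\le\sigma$, and that the encounters begun before $t_*$ satisfy
\eqref{entry}. All tests before $t_*$ were passed, so these encounters are
described by Lemma \ref{enc} up to time $t_*$. We derive (i)--(v) on $[0,t_*]$,
and then recover the assumptions with better constants.

\medskip

\noindent\emph{The pivots.} The planar interaction of the two rings of a rotor
does not move the pivot. An adjacent courier displaces it by
$O(\Gamma_n/v_n)=\tO(\Gamma_nT_n)$ during one flight and one encounter. So
\eqref{ode} gives
\[
 Z_n(t)-Z_n(t')=\int_{t'}^tu_n^{\rm out}(Z_n)+\tO(\Gamma_n)(|t-t'|+T_n).
\]
The same holds for $Z_{n+1}$, with the same field $u_n^{\rm out}$. The radial
component of this field vanishes on the axis. Now \eqref{out} and Gronwall's
inequality give (i), together with
\begin{equation}\label{drift}
 |Z_n(t)-Z_n(0)|\le Cn_0^C\Gamma_{n_0}.
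\end{equation}

\medskip

\noindent\emph{The energies.} The difference $K_c-K_{c+1}-H_c$ is the
interaction energy of $c$ with the components further in. In it, replace each
rotor by a filament at its pivot, carrying its total strength, and omit each
courier. Outside the encounters of $c$ with $c+1$, the distances involved are at
least $b_n/2$, and the components have diameters $\tO(\Gamma_n/v_n)$. By
\eqref{scales} the error is $\tO(\delta_n\Gamma_n^2)$, which proves (ii).

By \eqref{time}, $E_c$ and $J_c$ are Lipschitz functions of the pivots, with
constants $\tO(\Gamma_n^2)$. With (i), this gives the first part of (iii).

Let $\rho_c$ and $\psi_c$ be the vorticity and the stream function of the
components $c'\ge c$, and let $\hat u$ be the velocity of the others. Then
\[
 K_c'=\int\hat u\cdot\nabla\psi_c\,\rho_c
 +\int w\cdot\nabla\psi_c\,\rho_{\rm head},
\]
where $\rho_{\rm head}$ is the driven ring. By \eqref{BS} and \eqref{sym}, the
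first term is at most $\tO(\Gamma_n^2)(1+\Gamma_n\Delta^{-2})$, where $\Delta$
is the distance between components $c-1$ and $c$. As in Lemma \ref{flight}, its
integral over an interval as in (iii) is $\tO(\delta_n\Gamma_n^2)$. For $c=c_0$
this term is absent.

In the second term, the other ring of rotor $N$ contributes
\[
 2\Gamma_N^2r_X\frac{A_N\cdot w_0}{|A_N|^2}\bigl(1+\tO(\delta_N)\bigr)
 =e'(t)\bigl(1+\tO(\delta_N)\bigr).
\]
The head itself, by \eqref{sym}, and all the remaining rings contribute
$|e'|\tO(\delta_N)$. The only exception is courier $N-1$ during its encounters
with rotor $N$. It then contributes at most $C|e'|$, for a fraction
$\tO(\delta_N)$ of the time. This proves (v). Since
$T_n=\tO(\delta_n\Gamma_n^2)$, it also completes (iii).

\medskip

\noindent\emph{The barriers.} By (ii), \eqref{pair} and \eqref{time}, we have
$Y_c(0)=o(1)$. For $c>c_0$, (iv) follows from (iii), since $|Y_c|\le1$ at $t=0$
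and at the end of every encounter of $c-1$ with $c$ that precedes $\sigma$.
(By (O4), these times are $O(T_n)$ apart.) For $c=c_0$, the bound
$|K_{c_0}'|\le C|e'|$, \eqref{profile} and \eqref{drift} show that $K_{c_0}$ and
$B_{c_0}^\pm$ vary on $[0,t_*]$ by at most $Cn_0^C\Gamma_{n_0}^3$. So
$Y_{c_0}=o(1)$ throughout.

\medskip

\noindent\emph{Sizes and directions.} Suppose that $c$ is not in an encounter.
By (ii) and (iv), $H_c=E_c(0,t)+O(\eta\Gamma_n^2r_n)$. By \eqref{pair} and
\eqref{time},
\begin{equation}\label{sizes}
 \frac{|A_n|}{\ell_n},\ \frac{|S_n|}{d_n}=1+O(\eta/\gamma^2)+o(1).
\end{equation}
A flight starts at an angle at most $3\theta/2$ with the radial direction, by
Lemma \ref{enc}(c) or by the choice of the data. By Lemma \ref{flight}, this
angle changes by $o(1)$. If the flight ends by passing (T1), then (i) shows that
the angle is itself $o(1)$. This gives the last two conditions in
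\eqref{entry}, with room to spare. Together with Lemmas \ref{ring} and
\ref{enc}, it also improves (O1) and (O4). Statement (i) improves (O2).

\medskip

\noindent\emph{The schedule.} By \eqref{rate} and \eqref{sizes}, all clocks run
at rates within $10^{-4}$ of $1$, up to errors $o(T_n)$ on intervals of length
$10T_n$. The clocks of courier $n$ and of an adjacent rotor differ by at most
$T_n/100$ at $t=0$, and by $o(T_n)$ at each passed test (T2) between them. These
times are less than $3T_n$ apart. Hence the two clocks always differ by at most
$T_n/50$.

It follows that the clocks of couriers $n-1$ and $n$ differ by less than
$T_n/10$. Now courier $n$ is at rotor $n$ when its clock is an even multiple of
$T_n$, and courier $n-1$ is there only when its clock is an odd multiple of
$T_n$. Their radial distances from $Z_n$ therefore add up to at least
$(\frac3{10}-o(1))h_n$. This improves (O3) and closes the argument.
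\end{proof}

We now arrange the parameters and the tests in sequences, called
\emph{channels}. The \emph{aim channel} of courier $n$ starts with $\xi_n'$ and
continues with the values of (T1), (T3), (T1), (T3), \dots\ at the successive
encounters of that courier. The \emph{timing channel} of the pair $(c-1,c)$
starts with $\xi_c$ and continues with the values of (T2), (T4), (T2), (T4),
\dots\ at the successive encounters of that pair. There is one channel for each
coordinate of $\xi$.

\medskip

The next lemma says that a borderline entry is followed by a failure on a
predictable side.

\begin{lem}\label{sign}
For any two consecutive entries of a channel there is a sign $\varsigma$,
independent of $\xi$, with the following property. If the first entry equals
$\pm1$, and the second is read at a time $t\le\sigma$, then the second entry
multiplied by $\pm\varsigma$ is greater than $1$.
\end{lem}

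\begin{proof}
\emph{From $\xi_n'$ or {\rm(T3)} to {\rm(T1)}.} By the choice of the data, or by
Lemmas \ref{scat} and \ref{enc}(c), the flight starts at an angle of at least
$\theta/2$ with the radial direction. The side is determined by the sign of the
first entry. The angle changes by $o(1)$, and the line through the pivots is
radial up to $o(1)$. So the courier misses the pivot on that side by at least
$\theta h_n/5$, which is much larger than $b_n$.

\medskip

\noindent\emph{From {\rm(T1)} to {\rm(T3)}.} This is Lemma \ref{enc}(b).

\medskip

\noindent\emph{From $\xi_c$ to {\rm(T2)}.} Here let $n$ be the level of the
courier. The two clocks start $T_n/100$ apart. By the last part of the previous
proof, their difference changes by less than $T_n/1000$ before the test. Since
$k_m$ is large, the claim follows.

\medskip

\noindent\emph{From {\rm(T2)} to {\rm(T4)}.} Here $|\varphi|=1/2$. By Lemma
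\ref{enc}(c) and \eqref{pair}, the energy of the rotor changes by at least
$\gamma^2\Gamma_n^2r_n/(C\ell_*)$, with the sign of $-\varphi$ and with $C$
absolute. During this encounter $K_{c-1}$ and $K_{c+1}$ vary by
$\tO(\delta_n\Gamma_n^2)$.

Apply Lemma \ref{apriori}(ii) at the entry and at the exit. Up to the same
error, the change of $K_c$ equals the change of the energy of the rotor if the
rotor is $c$, and its negative if the rotor is $c-1$. Since $\eta$ is small
compared with $\gamma^2/\ell_*$, the number $Y_c$ changes by more than $3$, in
a direction determined by $\varphi$. On entry, $|Y_c|\le1+\tO(\delta_n)$. The
claim follows.

\medskip

\noindent\emph{From {\rm(T4)} to {\rm(T2)}.} This step is a comparison
principle. Suppose that $Y_c=1$. Until the next encounter of $c-1$ with $c$,
Lemma \ref{apriori}(iii) gives $K_c=B_c^++\tO(\delta_n\Gamma_n^2)$. By Lemma
\ref{apriori}(iv), we have $K_{c\pm1}\le B_{c\pm1}^++\tO(\delta_n\Gamma_n^2)$
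outside the relevant encounters. Subtracting and using Lemma \ref{apriori}(ii),
we get
\[
 H_c\ge E_c(\lambda_c,t)-\tO(\delta_n\Gamma_n^2),\qquad
 H_{c-1}\le E_{c-1}(\lambda_{c-1},t)+\tO(\delta_n\Gamma_n^2),
\]
each whenever the component in question is not in an encounter.

Consider the interval from the last test (T2) of the pair to the next one. It
contains two flights of the courier, both of which end by passing (T1).
Encounters occupy only a fraction $\tO(\delta_n)$ of it, and account for the
same fraction of the advance of the clocks. By \eqref{rate}, Lemma \ref{flight}
and the monotonicity in \eqref{time}, the mean rates of the clocks on this
interval satisfy
\[
 \overline{\tau_c'}\le e^{-\lambda_c}+\tO(\delta_n),\qquad
 \overline{\tau_{c-1}'}\ge e^{-\lambda_{c-1}}-\tO(\delta_n).
\]
Since $\lambda_c-\lambda_{c-1}\ge\eta/c^2$, the difference $\tau_c-\tau_{c-1}$
decreases by at least $\eta T_n/(2c^2)$. The previous value of (T2) was at most
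$1$, and $k_m$ is exponentially large. So the new value is less than $-1$. If
$Y_c=-1$, the same argument with $B^-$ gives a value greater than $1$.
\end{proof}

Multiplying the entries by suitable fixed signs, we may assume that every
$\varsigma$ equals $1$, the first entry of each channel being unchanged. For a
channel $\iota$, let $\mathcal C_\iota^\pm$ be the set of those $\xi$ for which
some entry of the channel, read at a time $t\le\sigma(\xi)$, is $\ge1$ or
$\le-1$, respectively. These sets have three properties.

\medskip

First, $\mathcal C_\iota^\pm$ contains the face $\xi_\iota=\pm1$ of the cube of
parameters.

\medskip

Second, $\mathcal C_\iota^+$ and $\mathcal C_\iota^-$ are disjoint. To see this,
consider the first entry of the channel with modulus at least $1$. If its
modulus exceeds $1$, it is read at time $\sigma$ and is the last one. If it
equals $\pm1$, then by Lemma \ref{sign} at most one more entry is read, and that
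entry has the same sign.

\medskip

Third, these sets are closed. Each test of a courier takes place at the first
time after its previous test at which a certain radial distance attains a given
value. Up to and including time $\sigma$, these crossings are transversal. So
the time and the value of such a test depend continuously on $\xi$.

Let $\xi^{(k)}\in\mathcal C_\iota^+$ converge to $\xi$. The number of tests is
bounded, so we may assume that the same entry is $\ge1$ for all $k$, and is read
at times $t_k\to t$. If $\sigma(\xi)<t$, then the failure at time $\sigma(\xi)$,
being a strict inequality, persists for large $k$. This contradicts
$t_k\le\sigma(\xi^{(k)})$. So $t\le\sigma(\xi)$. For $\xi$, the same entry is
therefore read at time $t$ and is $\ge1$. The argument for $\mathcal C_\iota^-$
is identical.

\medskip

By Urysohn's lemma, there are continuous functions $Q_\iota$ on the cube with
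$Q_\iota=\pm1$ on $\mathcal C_\iota^\pm$. The Poincar\'e--Miranda theorem
\cite{K97} states that continuous functions on a cube, one for each coordinate,
with $\pm Q_\iota\ge0$ on the faces $\xi_\iota=\pm1$, have a common zero. Such
a zero belongs to none of the sets $\mathcal C_\iota^\pm$, so no test fails for
it. We arrive at the following result.

\begin{thm}\label{finite}
For every $N>n_0$ and every $e$ satisfying \eqref{profile}, there is a $\xi$ for
which all tests in $[0,1]$ are passed. The corresponding chain is orderly on
$[0,1]$ and satisfies there all the conclusions of Lemma \ref{apriori}.
\end{thm}

\section{Cascade into the singular point}

As $N\to\infty$, the force that drives the chain tends to zero, while its power
remains $e'(t)$. In the limit this power becomes the anomalous dissipation.

\begin{proof}[Proof of Theorem \ref{main}]
The equations are invariant under
$\bfu\mapsto\alpha\bfu(\bfx/L,\alpha t/L)$. This multiplies times by $L/\alpha$
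and energies by $\alpha^2L^3$. So we may assume that $T=1$ and
$|\varepsilon|\le4\pi^2\Gamma_{n_0}^3$. Put
$e(t)=-(4\pi^2)^{-1}\int_0^t\varepsilon$, and choose smooth $e_N$ satisfying
\eqref{profile} that converge uniformly to $e$. Let $\bfu^N$ be the velocity
given by Theorem \ref{finite}.

\medskip

\noindent\emph{Compactness.} Fix a ring. It stays in a compact subset of
$\{r>0\}$, and the supremum of $|\rho|/r$ on it is constant. By (O1) and
\eqref{BS}, all spatial derivatives of the velocity of the other rings are
bounded near it, uniformly in $N$. Its own velocity satisfies the usual
logarithmic estimate $\|\nabla u\|_\infty\le C(1+\log_+\|\rho\|_{C^1})$, with
$C$ depending on the ring. As in the planar theory, all spatial derivatives of
its vorticity are therefore bounded on $[0,1]$, uniformly in $N$. By the
transport equation, so are their first time derivatives. Along a diagonal
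subsequence, the vorticity of every ring converges in $C([0,1];C^k)$ for every
$k$.

By \eqref{self}, the velocity of a ring of level $n$ has norm $\tO(\Gamma_n)$ in
$L^2(\R^3)$. Its vorticity has norm $O(\Gamma_n)$ in $L^1(\R^3)$. The suprema of
both are at most $e^{Cn}$. By interpolation, their norms in $L^q$ and $L^s$
decay geometrically in $n$, for some $q>2$ and $s>1$. Hence $\bfu^N\to\bfu$ in
$C([0,1];L^2\cap L^q)$, and the vorticity of $\bfu$ is bounded in $L^s$.
Statement (ii) follows from Lemma \ref{apriori}(v).

\medskip

\noindent\emph{The equation.} The field $\bfu^N$ solves the Euler equations with
the force ${\bf w}\times\boldsymbol\omega_{\rm head}$. Here ${\bf w}$ is the
axisymmetric field \eqref{drive} and $\boldsymbol\omega_{\rm head}$ is the
vorticity of the driven ring. The $L^1$ norm of this force is
$\tO(\ell_N/\Gamma_N)=\tO(T_N)$, which tends to zero. So $\bfu$ is a weak
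solution of \eqref{euler} on all of $\R^3$, with
$p=(-\Delta)^{-1}\partial_i\partial_j(u^iu^j)\in C([0,1];L^{q/2})$.

\medskip

\noindent\emph{The singular set.} The bounds (O1)--(O4) and Lemma
\ref{apriori}(i) pass to the limit. Since $\sum_{k\ge n}h_k=r_n$, the pivots
$Z_n(t)$ converge uniformly to a point $\bfc(t)$ of the axis, and $\bfc$ is
Lipschitz. All rings of levels $\ge n$ lie within $Cr_n$ of $\bfc(t)$.

A compact subset of $\{\bfx\ne\bfc(t)\}$ thus meets only finitely many rings. On
this set the vorticity and its spatial derivatives are continuous. Interior
elliptic estimates give the same for $\bfu$ and $p$, and the equation gives it
for $\bfu_t$. This proves (i).

\medskip

\noindent\emph{The local energy balance.} Let $\phi$ be as in (iii). Near the
curve it coincides with the function $\beta(t)=\phi(\bfc(t),t)$, which is
therefore smooth. Fix a radial $\chi\in\mathcal D(B({\bf0},2))$ with
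$0\le\chi\le1$ and $\chi=1$ on $B({\bf0},1)$. For large $L$, the function
$\phi-\beta(t)\chi(\bfx/L)$ is supported where the solution is classical. So
$D[\phi]=D[\beta\,\chi(\cdot/L)]$.

At infinity $|\bfu|\le C|\bfx|^{-2}$, and $p$ is bounded in $L^{q/2}$. Hence the
flux term tends to zero as $L\to\infty$. By (ii),
\[
 D[\phi]=\int_0^1\beta'(t)\int\frac12|\bfu|^2\,d\bfx\,dt
 =\int_0^1\varepsilon(t)\beta(t)\,dt .\qedhere
\]
\end{proof}

It remains to describe the cascade in physical scales. Put
$\chi_R(\bfx,t)=\chi((\bfx-\bfc(t))/R)$, and let
\[
 \Phi_R(t)=\int\Bigl(\frac12|\bfu|^2(\bfu-\bfc')+p\,\bfu\Bigr)
 \cdot\nabla\chi_R\,d\bfx .
\]
This is the localized inward flux of \cite{DG12} through the shell
$R\le|\bfx-\bfc(t)|\le2R$, corrected for the motion of the shell.

\begin{thm}\label{cascade}
For the solution in Theorem \ref{main} there is a constant $C$ such that
\[
 \Bigl|\int_{t_1}^{t_2}\Phi_R\,dt-\int_{t_1}^{t_2}\varepsilon\,dt\Bigr|
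 \le CR^{3(1-2/q)}
\]
for all $R>0$ and $0\le t_1<t_2\le T$. In particular, if the mean
$\bar\varepsilon$ of $\varepsilon$ over $(0,T)$ is positive, then there is an
$R^*>0$ such that
\[
 \frac12\bar\varepsilon\le\frac1T\int_0^T\Phi_R\,dt\le\frac32\bar\varepsilon
 \qquad\mbox{for all}\ 0<R\le R^*.
\]
\end{thm}

\begin{proof}
The solution is classical on the support of $1-\chi_R$, and there is no flux at
infinity. Hence $\frac d{dt}\int\frac12|\bfu|^2(1-\chi_R)\,d\bfx=-\Phi_R$.
Subtracting this from Theorem \ref{main}(ii) gives
\[
 \frac d{dt}\int\frac12|\bfu|^2\chi_R\,d\bfx=\Phi_R-\varepsilon .
\]
By H\"older's inequality, the integral on the left is at most
$C\|\bfu\|_{L^q}^2R^{3(1-2/q)}$.
\end{proof}

The inertial range of this cascade has no lower end, as Onsager predicted for
inviscid flows. It remains open how far the exponent $q$ can be raised toward
the critical value $9/2$ for solutions that are classical away from a point.

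\begin{thebibliography}{99}

\bibitem{BD23} E. Bru\`e and C. De Lellis, Anomalous dissipation for the forced
3D Navier--Stokes equations, \emph{Comm. Math. Phys.} 400 (2023).

\bibitem{BDSV19} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi and V. Vicol,
Onsager's conjecture for admissible weak solutions, \emph{Comm. Pure Appl.
Math.} 72 (2019).

\bibitem{CCFS08} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy,
Energy conservation and Onsager's conjecture for the Euler equations,
\emph{Nonlinearity} 21 (2008).

\bibitem{CP26} A. Cheskidov and Q. Peng, Anomalous dissipation at
Onsager-critical regularity, arXiv:2512.24568.

\bibitem{Co26} M. P. Coiculescu, Non-uniqueness of weak solutions to the
unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$, I and
II, arXiv:2610.30655 and arXiv:2611.10211.

\bibitem{CET94} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the
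energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.}
165 (1994).

\bibitem{DG12} R. Dascaliuc and Z. Gruji\'c, Anomalous dissipation and energy
cascade in 3D inviscid flows, \emph{Comm. Math. Phys.} 309 (2012);
arXiv:1102.1951.

\bibitem{DLS09} C. De Lellis and L. Sz\'ekelyhidi, The Euler equations as a
differential inclusion, \emph{Ann. of Math.} 170 (2009).

\bibitem{DDI23} L. De Rosa, T. D. Drivas and M. Inversi, On the support of
anomalous dissipation measures, arXiv:2301.09603.

\bibitem{DIN24} L. De Rosa, M. Inversi and M. Nesi, Dissipation for codimension
1 singular structures in the incompressible Euler equations, arXiv:2412.08493.

\bibitem{DR00} J. Duchon and R. Robert, Inertial energy dissipation for weak
solutions of incompressible Euler and Navier--Stokes equations,
\emph{Nonlinearity} 13 (2000).

\bibitem{E94} G. L. Eyink, Energy dissipation without viscosity in ideal
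hydrodynamics I, \emph{Phys. D} 78 (1994).

\bibitem{GKN23} V. Giri, H. Kwon and M. Novack, The $L^3$-based strong Onsager
theorem, arXiv:2305.18509.

\bibitem{GP20} F. Grotto and U. Pappalettera, Burst of point vortices and
non-uniqueness of 2D Euler equations, arXiv:2011.13329.

\bibitem{HQSZ26} T. Y. Hou, X. Qin, P. Song and W. Zhang, Nonuniqueness of the
2D Euler evolutions with $L^1\cap L^p$ vorticity, arXiv:2610.40553.

\bibitem{ISG99} D. Iftimie, T. C. Sideris and P. Gamblin, On the evolution of
compactly supported planar vorticity, \emph{Comm. Partial Differential
Equations} 24 (1999).

\bibitem{I18} P. Isett, A proof of Onsager's conjecture, \emph{Ann. of Math.}
188 (2018).

\bibitem{K97} W. Kulpa, The Poincar\'e--Miranda theorem, \emph{Amer. Math.
Monthly} 104 (1997).

\bibitem{LL01} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math.
Soc., 2001.

\bibitem{LY26} T. Luo and S. Yang, Cavity collapse and kinetic energy
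concentration in three-dimensional free-boundary Euler flow, arXiv:2610.23605.

\bibitem{MB02} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and
Incompressible Flow}, Cambridge Univ. Press, 2002.

\bibitem{MP93} C. Marchioro and M. Pulvirenti, Vortices and localization in
Euler flows, \emph{Comm. Math. Phys.} 154 (1993).

\bibitem{Me25} D. Meyer, Long time confinement of multiple concentrated
vortices, arXiv:2506.01477.

\bibitem{On49} L. Onsager, Statistical hydrodynamics, \emph{Nuovo Cimento} (9)
6, Supplemento (1949).

\bibitem{Sh09} R. Shvydkoy, On the energy of inviscid singular flows,
\emph{J. Math. Anal. Appl.} 349 (2009).

\bibitem{Sh18} R. Shvydkoy, Homogeneous solutions to the 3D Euler system,
\emph{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1510.03378.

\bibitem{T16} T. Tao, Finite time blowup for an averaged three-dimensional
Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016).

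\bibitem{X92} Z. Xia, The existence of noncollision singularities in Newtonian
systems, \emph{Ann. of Math.} 135 (1992).

\bibitem{ZG04} P. Zgliczy\'nski and M. Gidea, Covering relations for
multidimensional dynamical systems, \emph{J. Differential Equations} 202 (2004).

\end{thebibliography}

\end{document}
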